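# A short proof of the tower bounds for zero-one $k$-laws in very sparse random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ostrovsky and Zhukovskii proved that $G(n,n^{-1-1/l})$ obeys the monadic second-order zero-one $k$-law when $l\ge T(k+\log^*(k+1)+3)$, and violates the first-order zero-one $k$-law when $l\le 2T(k-4)$. Here $T$ is the tower function. We give a short proof of both statements that uses no Ehrenfeucht games and quotes no theorem of logic. The proof also extends the second statement to all $l\le T(k-2)$.

## 1. Introduction

First-order (FO) sentences about graphs use adjacency $\sim$, equality, and quantifiers over vertices. Monadic second-order (MSO) sentences may also use quantifiers over vertex sets and atoms $x\in X$. The *depth* of a formula is its maximum number of nested quantifiers. The random graph $G(n,p)$ *obeys the FO (MSO) $k$-law* if every FO (MSO) sentence of depth at most $k$ has probability tending to $0$ or to $1$.

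Put $\exp_0(x)=x$ and $\exp_{h+1}(x)=2^{\exp_h(x)}$. Let $T(h)=\exp_h(1)$ and $\log^*x=\min\{h:T(h)\ge x\}$.

### Previous results

Shelah and Spencer [11] showed that, for $\alpha>1$, the FO zero-one law for $G(n,n^{-\alpha})$ fails exactly when $\alpha=1+1/l$ for a positive integer $l$. For bounded depth, the best general bounds we know of are those in the main theorem of Ostrovsky and Zhukovskii.

**Theorem A** ([8, Theorem 8]). *Let $l$ be a positive integer and $p=n^{-1-1/l}$.*

- *If $k\ge4$ and $l\ge T(k+\log^*(k+1)+3)$, then $G(n,p)$ obeys the MSO $k$-law.*
- *If $k\ge7$ and $l\le 2T(k-4)$, then $G(n,p)$ does not obey the FO $k$-law.*

The FO problem is also treated in [14]. More is known for small $k$. Kupavskii and Zhukovskii [6] showed that the FO $3$-law fails exactly for $l\le6$, and the MSO $3$-law exactly for $l\le 6$ and $l=8$. Shefrukova [12] showed that the FO $4$-law fails for $l\le40$ and $l=72$.

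### What is new

We give a short proof of the following strengthening of Theorem A.

**Theorem 1.** *Let $k\ge2$ and $l\ge1$ be integers, and let $p=n^{-1-1/l}$.*

**(a)** *If $l\ge\exp_{k+1}\bigl(6^{(k+1)^2}\bigr)$, then $G(n,p)$ obeys the MSO $k$-law.*

**(b)** *If $l\le T(k-2)$, then $G(n,p)$ does not obey the FO $k$-law.*

To deduce Theorem A, let $k\ge4$, $j=\log^*(k+1)$ and $u=T(j)$. Since $u\ge k+1>T(2)$, we have $u\ge16$, and so
$$6^{(k+1)^2}\le 2^{3u^2}\le 2^{2^u}=T(j+2).$$
Thus the bound in (a) is at most $T(k+j+3)$. For the second statement, note that $2T(k-4)\le T(k-3)\le T(k-2)$.

Each half of the proof removes the hardest step of the corresponding half of [8].

**Part (a).** Both proofs replace every tree by a small, logically equivalent tree. In [8], the height and the degrees of a minimal tree are bounded separately. The degree bound needs a quantitative round-by-round strategy in the MSO Ehrenfeucht game. We bound neither height nor degree. Cutting one edge shows that, when the minimal trees are listed by order, each is at most twice as large as the previous one.

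**Part (b).** In [8], a particular tree is distinguished from all other trees. This uses the diverging trees of prescribed order and radius from [9], a game strategy with cases for diameter, centre and divergence, and a separate treatment of small $l$. We observe that no tree needs to be identified. It is enough to have a property of components whose *smallest* example has $l+1$ vertices. One recursive formula gives such a property for every $l\le T(k-2)$.

### Credit for the tools

The tools are classical, and we prove what we use.

- The types in Section 4 and their composition follow Shelah [10].
- Lemma 7 is a form of the usual small-witness argument for tree automata [13]. Gurevich and Shelah [4] used composition to bound minimal forests with a given MSO theory. Mirabi and Shelah [7] recently applied composition and tree automata to a different zero-one law for sparse random graphs.
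- Lemma 8 is a version of a lemma of Compton [1].
- The minimal trees in Section 3 are the standard codes of hereditarily finite sets. They are the diverging rooted trees of Pikhurko, Spencer and Verbitsky [9], and Lemma 4 adapts their construction of such trees of all intermediate orders. See also [2] for this coding.
- The random graph facts in Section 2 go back to Erdős and Rényi [3].

Apart from the first and second moment methods, the only result we quote is Harris's inequality [5]: *if each of the events $\mathcal E_1,\dots,\mathcal E_j$ in $G(n,p)$ is preserved by deleting edges, then $\mathsf P(\bigcap_i\mathcal E_i)\ge\prod_i\mathsf P(\mathcal E_i)$.*

## 2. The random graph

All graphs are finite, and the *order* of a graph is its number of vertices. Fix $l\ge1$, and write $p=n^{-1-1/l}$ and $G=G(n,p)$. "Whp" means with probability tending to $1$.

**Lemma 2.** *Let $S$ be a tree of order $v$.*

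1. *Whp $G$ is a forest.*
2. *If $v\le l$ and $K$ is fixed, then whp $G$ has at least $K$ components isomorphic to $S$.*
3. *If $v=l+1$, then $\liminf\mathsf P(G\text{ has a component isomorphic to }S)>0$.*
4. *$\liminf\mathsf P(\text{all components of }G\text{ have order at most }l)>0$.*

*Proof.* Since $np\to0$, the expected number of cycles is at most $\sum_{j\ge3}(np)^j\to0$. This gives (1).

Let $Z$ count the components isomorphic to $S$, and let $c$ be the number of copies of $S$ on a fixed set of $v$ vertices. Then
$$\mu:=\mathsf EZ=\binom nv c\,p^{v-1}(1-p)^{\binom v2-(v-1)+v(n-v)}=(1+o(1))\frac{c}{v!}\,n^{(l+1-v)/l}.$$
Distinct components are disjoint. For two disjoint $v$-sets, the events of spanning such a component share only the requirement that the $v^2$ edges between the sets be absent. Hence
$$\mathsf EZ^2\le\mu+(1-p)^{-v^2}\mu^2=\mu+(1+o(1))\mu^2 .$$
If $v\le l$, then $\mu\to\infty$, and Chebyshev's inequality gives (2). If $v=l+1$, then $\mu\to c/v!>0$, and $\mathsf P(Z>0)\ge\mu^2/\mathsf EZ^2$ gives (3).

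The complete graph $K_n$ contains at most $Cn^{l+1}$ trees of order $l+1$, where $C=C(l)$. Each lies in $G$ with probability $p^l=n^{-l-1}$. By Harris's inequality, the probability that none does is at least $(1-n^{-l-1})^{Cn^{l+1}}\to e^{-C}$. This gives (4). ∎

## 3. Failure of the FO law

Let $H_0=\{\varnothing\}$, and let $H_{h+1}$ be the set of all subsets of $H_h$. Thus $|H_h|=T(h)$. Define the *weight* of $s\in H_h$ recursively by
$$w(s)=1+\sum_{t\in s}w(t).$$

The *branches* of a rooted tree $S$ are the components left when the root is deleted, each rooted at the neighbour of the old root. Define $\sigma_h(S)\in H_h$ by
$$\sigma_0(S)=\varnothing,\qquad \sigma_{h+1}(S)=\{\sigma_h(B): B\text{ is a branch of }S\}.$$

**Lemma 3.** *For $s\in H_h$, the least order of a rooted tree $S$ with $\sigma_h(S)=s$ is $w(s)$.*

*Proof.* For $h=0$ both numbers are $1$. For $h>0$, the tree needs a root and, for each $t\in s$, a separate branch $B$ with $\sigma_{h-1}(B)=t$. These also suffice. The claim follows by induction. ∎

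**Lemma 4.** *For every nonempty $s\in H_h$ there is $s'\in H_h$ with $w(s')=w(s)-1$.*

*Proof.* Use induction on $h$, the case $h=0$ being vacuous. Take $t\in s$ of least weight. If $t=\varnothing$, delete it from $s$. Otherwise replace it by some $t'\in H_{h-1}$ of weight $w(t)-1$. By the choice of $t$, the set $t'$ was not already in $s$. In both cases the weight drops by exactly one. ∎

**Proof of Theorem 1(b).** The set $H_{k-2}$ is an element of $H_{k-1}$, and its weight is at least $T(k-2)+1\ge l+1$. Applying Lemma 4 repeatedly, we find $s^*\in H_{k-1}$ with $w(s^*)=l+1$.

For $s\in H_h$, define an FO formula $\varphi_{h,s}(x,y)$ of depth $h$ as follows. Let $\varphi_{0,\varnothing}(x,y)$ be $y=y$, and let
$$\varphi_{h+1,s}(x,y)=\bigwedge_{t\in s}\psi_t\ \wedge\bigwedge_{t\in H_h\setminus s}\neg\psi_t,
\qquad\text{where}\quad
\psi_t=\exists z\,\bigl(z\sim y\wedge z\ne x\wedge\varphi_{h,t}(y,z)\bigr).$$

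Let $x,y$ be equal or adjacent vertices of a forest. Let $S_{x,y}$ be the component of $y$ after the edge $xy$ is deleted, rooted at $y$. (Nothing is deleted if $x=y$.) The branches of $S_{x,y}$ are the trees $S_{y,z}$ with $z\sim y$ and $z\ne x$. So, by induction on $h$, the formula $\varphi_{h,s}(x,y)$ holds exactly when $\sigma_h(S_{x,y})=s$.

The sentence
$$\Phi=\exists y\ \varphi_{k-1,s^*}(y,y)$$
has depth $k$. In a forest, it says that some component $S$ can be rooted so that $\sigma_{k-1}(S)=s^*$. By Lemma 3:

- there is a tree of order $l+1$ such that $\Phi$ is true in every forest having that tree as a component;
- $\Phi$ is false in every forest whose components all have order at most $l$.

By parts 1, 3 and 4 of Lemma 2, the probability of $\Phi$ tends neither to $0$ nor to $1$. ∎

## 4. The MSO law

### Types

For $m\ge1$, an *$m$-marked graph* $A$ is a graph with a list of vertex sets $A_1,\dots,A_m$, called its *marks*. A rooted tree is a $1$-marked graph whose mark consists of the root. For $Y\subseteq V(A)$, let $(A,Y)$ be $A$ with $Y$ appended as mark number $m+1$.

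The *table* of $A$ records two things for each pair $(i,j)$: the number $\min(|A_i\cap A_j|,2)$, and whether some edge has one end in $A_i$ and the other in $A_j$. Define the *$r$-type* of $A$ by
$$\operatorname{tp}_0(A)=\text{the table of }A,\qquad
\operatorname{tp}_{r+1}(A)=\{\operatorname{tp}_r(A,Y):Y\subseteq V(A)\}.$$
Write $A\equiv_rB$ if $\operatorname{tp}_r(A)=\operatorname{tp}_r(B)$. Isomorphic marked graphs have the same types.

Let $N(r,m)$ be the number of $r$-types of $m$-marked graphs. The definition gives $N(0,m)\le6^{m^2}$ and $N(r+1,m)\le2^{N(r,m+1)}$. Therefore
$$N(k,1)\le\exp_k\bigl(6^{(k+1)^2}\bigr).\tag{$*$}$$

**Lemma 5.** *If $A\equiv_kB$, then the underlying graphs satisfy the same MSO sentences of depth at most $k$.*

*Proof.* Write $\forall$ as $\neg\exists\neg$. Replace each vertex variable $x$ by a new set variable $X$, turning $\exists x\,\psi$ into $\exists X(|X|=1\wedge\psi)$. The atoms $x=y$ and $x\in Y$ become "$X\cap Y\neq\varnothing$", and $x\sim y$ becomes "some edge joins $X$ to $Y$". Regard these two statements and "$|X|=1$" as the new atoms. The depth is unchanged, and the table decides every atom about the marks.

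We show by induction on $r$, for all $m$, that $\operatorname{tp}_r(A)$ decides every such formula $\psi(X_1,\dots,X_m)$ of depth at most $r$, with $X_i$ interpreted as $A_i$. For $r=0$ the formula is a Boolean combination of atoms.

A formula of depth at most $r+1$ is equivalent to a Boolean combination of formulas $\exists X_{m+1}\,\chi$ with $\chi$ of depth at most $r$. (Put a vacuous quantifier in front of any atom outside all quantifiers.) By induction, $\exists X_{m+1}\,\chi$ holds exactly when $\operatorname{tp}_{r+1}(A)$ contains an $r$-type that makes $\chi$ true. ∎

### Two operations

Let $A$ and $B$ be $m$-marked graphs, taken to be disjoint.

- The *sum* $A+B$ is their disjoint union, with marks $A_i\cup B_i$. We write $cA$ for the sum of $c$ copies of $A$.
- The *graft* $A*B$ is obtained from $A+B$ by adding all edges between $A_1$ and $B_1$, and then resetting the first mark to $A_1$.

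For rooted trees, grafting makes the root of $B$ a child of the root of $A$. Every rooted tree of order at least $2$ is a graft of two smaller rooted trees, as we see by cutting an edge at the root.

**Lemma 6.** *The $r$-types of $A$ and $B$ determine those of $A+B$ and $A*B$.*

*Proof.* Use induction on $r$, for all $m$. Let $r=0$. In a sum, the sizes of intersections add, and an edge joins two marks exactly when one does in $A$ or in $B$.

The marks of $A*B$ are $A_i\cup B_i'$, where $B_1'=\varnothing$ and $B_i'=B_i$ for $i>1$. Intersections and old edges are handled as for the sum. A new edge joins marks $i$ and $j$ exactly when $A_1\cap A_i$ and $B_1\cap B_j'$ are both nonempty, or the same holds with $i$ and $j$ exchanged. All of this can be read from the two tables.

For the induction step, let $\circ$ be either operation. A vertex set of $A\circ B$ is the union of a vertex set of $A$ and one of $B$, so
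$$\operatorname{tp}_{r+1}(A\circ B)=\bigl\{\operatorname{tp}_r\bigl((A,Y)\circ(B,Z)\bigr):Y\subseteq V(A),\ Z\subseteq V(B)\bigr\}.$$
By induction, each member is determined by the pair $\bigl(\operatorname{tp}_r(A,Y),\operatorname{tp}_r(B,Z)\bigr)$. These pairs range over $\operatorname{tp}_{r+1}(A)\times\operatorname{tp}_{r+1}(B)$. ∎

**Lemma 7.** *Every rooted tree has the same $k$-type as a rooted tree of order less than $2^{N(k,1)}$.*

*Proof.* Choose a smallest rooted tree of each $k$-type that occurs among rooted trees. List the chosen trees as $S_1,\dots,S_N$, with orders $1=n_1<n_2\le\dots\le n_N$. Here $N\le N(k,1)$.

For $i\ge2$, write $S_i=A*B$ with $A$ and $B$ rooted trees smaller than $S_i$. Their types occur earlier in the list, say $A\equiv_kS_a$ and $B\equiv_kS_b$ with $a,b<i$. Lemma 6 gives $S_i\equiv_kS_a*S_b$. By minimality,
$$n_i\le n_a+n_b\le2n_{i-1}.$$
Hence $n_N\le2^{N-1}$. ∎

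The last lemma needs no quantitative bound, because Lemma 2 supplies arbitrarily many copies of each small tree.

**Lemma 8.** *For all $r$ and $m$ there is $a\ge1$ such that $aA\equiv_r(a+1)A$ for every $m$-marked graph $A$.*

*Proof.* For $r=0$ take $a=2$. Suppose that $a$ works for $(r,m+1)$, and put $b=aN(r,m+1)$. We show that $b$ works for $(r+1,m)$.

The members of $\operatorname{tp}_{r+1}(cA)$ are the $r$-types of the sums
$$(A,Y_1)+\dots+(A,Y_c).$$
By Lemma 6 and the choice of $a$, once a sum has $a$ summands of the same $r$-type, adding another summand of that type does not change the $r$-type of the sum.

If $c=b$, some $a$ summands share a type, so we may repeat one of them. If $c=b+1$, some $a+1$ summands share a type, so we may delete one of them. Thus each of $\operatorname{tp}_{r+1}(bA)$ and $\operatorname{tp}_{r+1}((b+1)A)$ contains the other. ∎

**Proof of Theorem 1(a).** Take $a$ from Lemma 8 with $r=k$ and $m=1$. Let $F$ be the sum of $a$ copies of each rooted tree of order at most $l$.

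By $(*)$ we have $l\ge2^{N(k,1)}$. So, by Lemma 7, every rooted tree $S$ has the $k$-type of a rooted tree that occurs $a$ times in $F$. Lemmas 6 and 8 give $F+S\equiv_kF$. Repeating this with Lemma 6, we get
$$F+S_1+\dots+S_j\equiv_kF\qquad\text{for all rooted trees }S_1,\dots,S_j .$$

By parts 1 and 2 of Lemma 2, whp $G$ is a forest with at least $al$ components isomorphic to each tree of order at most $l$. Such a tree has at most $l$ rootings, so we can root the components of $G$ to put it in the form $F+S_1+\dots+S_j$. By Lemma 5, whp $G$ satisfies exactly the same MSO sentences of depth at most $k$ as the fixed forest $F$. ∎
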